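\documentclass{article}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :}}

\newcommand\bits{\{0,1\}}
\newcommand\uu{{\bits^*}}
\newcommand\tru{{\mbox{{\bf tt}}}}
\newcommand\found{{\mbox{{\bf found}}}}
\newcommand\pp{{\mathrm{P}}}
\newcommand\np{{\mathrm{NP}}}
\newcommand\conp{{\mathrm{coNP}}}
\newcommand\ee{{\mathrm{E}}}
\newcommand\Kr{Kraj\'{\i}\v{c}ek}

\begin{document}

\title{P-optimal proof systems and a linear-time proof complexity generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one or more of the following holds:
\begin{enumerate}
\item no propositional proof system is p-optimal,
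\item $\ee \not\subseteq Size(2^{o(n)})$,
\item an explicit linear-time function $g$ with $|g(u)| = |u|+1$ takes a value in every
infinite $\np$ set.
\end{enumerate}
The third statement implies \Kr's conjecture that some p-time generator is hard for all
proof systems. \Kr\ obtained such an alternative with $\ee \not\subseteq \pp/poly$ in
the second place and with a function computable in time
$2^{O((\log n)^{\log\log n})}$ in the third.

We also show that the second statement can be deleted if the function is allowed time
$n^{\alpha(n)}$, for any computable non-decreasing unbounded $\alpha$, and we answer in
the negative \Kr's question whether one of his functions $g_T$ satisfies the conjecture.
\end{abstract}

\section{Introduction}

Call a function $g : \uu \rightarrow \uu$ {\em stretching} if $|g(u)| = |u|+1$ for all
$u$, and say that $g$ {\em hits} a set $A$ if $Rng(g) \cap A \neq \emptyset$; otherwise it
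{\em misses} $A$. This paper concerns \Kr's conjecture \cite{Kra-dual,Kra-strong} that a
single p-time proof complexity generator is hard for every proof system. In these terms it
reads:
\begin{itemize}
\item {\em Some p-time stretching function hits every infinite $\np$ set.}
\end{itemize}
The conjecture implies $\np \neq \conp$. \Kr\ \cite[Thm.3.1]{Kra-inc} proved that if a
p-optimal proof system exists and $\ee \subseteq \pp/poly$, then every infinite $\np$ set
is hit by one stretching function computable in time $2^{O((\log n)^{\log\log n})}$.

We first remove the hypothesis about circuits from this theorem and lower the time to
$n^{\alpha(n)}$, where $\alpha$ is any computable non-decreasing unbounded function
(Theorem \ref{slow}). Functions of the kind used there and in \cite{Kra-inc} cannot
satisfy the conjecture itself (Lemma \ref{prefix}), and this observation settles
\cite[Problem 2.4]{Kra-inc}.

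We then reach the conjecture by a different argument. Our main result, Theorem \ref{main},
says that one or more of the following holds:
\begin{enumerate}
\item no propositional proof system is p-optimal,
\item $\ee \not\subseteq Size(2^{o(n)})$,
\item an explicit linear-time stretching function hits every infinite $\np$ set.
\end{enumerate}
This strengthens both the second and the third statement of \cite[Thm.3.1]{Kra-inc}. It
also strengthens \Kr's earlier theorem \cite[Thm.2.1]{Kra-di}, whose third statement is
$\np \neq \conp$. Behind it is Theorem \ref{transfer}: if a p-optimal proof system exists,
then a circuit lower bound that has a short certificate, for any function whatsoever,
passes with a polynomial loss to one fixed language in $\ee$.

There are other conditional results on the conjecture. In \cite{Kra-strong} it is
derived, from a hypothesis about circuits, for the $\np$ sets called there feasibly
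infinite. Hard generators were constructed from demi-bits in \cite{Ila,RWZ,LRZ}, but those
generators are non-uniform\footnote{The problem of making them uniform is discussed in
the last section of \cite{Kra-fdp}.}. We do not prove the conjecture outright, and the
first two statements above may well be true. Section \ref{limits} shows that deleting any
one of the three statements would yield a separation of complexity classes that is, to our
knowledge, open.

For background see \cite{prf}. A proof system is a p-time map from $\uu$ onto the set of
tautologies, and $P$ is p-optimal if for every proof system $Q$ there is a p-time $F$ with
$P(F(\pi)) = Q(\pi)$ for all $\pi$. The size $|D|$ of a circuit counts all its nodes,
including inputs and constants, and $\tru(D)$ is its truth table. For a truth table $f$ we
let $C(f)$ be the least size of a circuit $D$ with $\tru(D) = f$. The truth table of a
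language $L$ on $\bits^k$ is denoted $L_k$; thus $C(L_k) \geq k$. Statement 2) means that
for some $L \in \ee$ and $\epsilon > 0$ we have $C(L_k) \geq 2^{\epsilon k}$ for
infinitely many $k$. Logarithms are binary and $n \gg 1$ stands for ``all sufficiently
large $n$''.

\section{The construction without circuits}

Let $M_1, M_2, \dots$ be a standard enumeration of deterministic Turing machines and let
$P$ be a proof system. We write
$$
\found(\varphi, n, j)
$$
if for some $i \le j$ the machine $M_i$ halts on input $1^n$ within $j$ steps and outputs
a $P$-proof of $\varphi$. This relation is decidable in time polynomial in
$|\varphi| + n + j$, it is preserved when $j$ grows, and it implies that $\varphi$ is a
tautology. We use p-optimality only through the next lemma, a form of the universal search
argument of \Kr\ and Pudl\'ak \cite{KP}.

\begin{lemma} \label{search}
Let $P$ be p-optimal. Suppose formulas $\varphi_n$ are computable from $1^n$ in p-time and
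are tautologies for $n \gg 1$. Then there is a constant $c$ such that
$\found(\varphi_n, n, n^c)$ holds for $n \gg 1$.
\end{lemma}

\prf

Let $\varphi_n$ be a tautology for $n \geq n_0 \geq 1$. Define a proof system $Q$ by
$Q(0\pi) := P(\pi)$ and $Q(1^n) := \varphi_n$ for $n \geq n_0$, sending the remaining
strings to a fixed tautology. Some p-time machine $M_i$ translates $Q$-proofs into
$P$-proofs, and on input $1^n$, $n \geq n_0$, it outputs a $P$-proof of $\varphi_n$.

\qed

\begin{theorem} \label{slow}
Let $\alpha : {\mathbf N} \rightarrow {\mathbf N}$ be computable, non-decreasing and
unbounded. If a p-optimal proof system exists, then some stretching function $h$,
computable in time $n^{\alpha(n)}$ for $n \gg 1$, hits every infinite $\np$ set.
\end{theorem}

As in \cite{Kra-inc}, a proof search will discard prefixes that do not occur in a given
$\np$ set. We place it inside a priority argument of the kind used to build bi-immune
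sets, cf. \cite{BS}.

\bigskip

\prf

Fix a p-optimal $P$. Compute $\alpha(0), \alpha(1), \dots, \alpha(n)$ in turn, stopping
after $n$ steps, and let $\lambda(n)$ be the integer part of the square root of the last
value obtained ($0$ if there is none). The function $\lambda$ is computable from $1^n$ in
p-time, it is non-decreasing and unbounded, and $\lambda(n)^2 \le \alpha(n)$.

Let $(N_i, \sigma_i)$, $i \geq 1$, be a p-time listing of all pairs of a non-deterministic
machine and a bit in which every pair occurs infinitely often. Put
$$
S_i \ :=\ \{n\ |\ N_i \mbox{ accepts } 1^n \mbox{ within } (n+2)^i \mbox{ steps}\}\ .
$$
Cook's theorem gives formulas $\psi_{i,n}$, constructible in time $(n+2)^{O(i)}$, such
that $\psi_{i,n}$ is a tautology iff $n \notin S_i$.

We define bits $b_0, b_1, \dots$ in stages. Stage $n$ considers the indices
$1 \le i \le \lambda(n)$:
\begin{enumerate}
\item Call $i$ {\em served} if there are $n' < n$ with $b_{n'} = \sigma_i$ and a string of
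length $\le \log n$ encoding a computation which witnesses that $n' \in S_i$.

\item Call $i$ {\em active} if it is not served and
$\found(\psi_{i,n}, n, n^{\lambda(n)})$ fails.

\item Put $b_n := \sigma_i$ for the least active $i$, and $b_n := 0$ if there is none.
\end{enumerate}
Define $h(u) := b_{|u|}u$. The stages $0, \dots, n$ take time $n^{O(\lambda(n))}$ in
total, and this is at most $n^{\alpha(n)}$ for $n \gg 1$.

\medskip
\noindent
{\bf Claim:} {\em Each $i$ is active at finitely many stages only, and if $S_i$ is
infinite then $b_n = \sigma_i$ for some $n \in S_i$.}

\smallskip

Use induction on $i$. If $S_i$ is finite, Lemma \ref{search} applies to the formulas
$\psi_{i,n}$. Since $\lambda$ tends to infinity, $i$ is not active for $n \gg 1$.

If $S_i$ is infinite, take $n \in S_i$ so large that $\lambda(n) \geq i$ and no smaller
index is active at stage $n$. The formula $\psi_{i,n}$ is not a tautology, so at this stage
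$i$ is either served or the least active index. In both cases $b_{n'} = \sigma_i$ for some
$n' \in S_i$. A witness to $n' \in S_i$ is a fixed string, so $i$ is served at all
sufficiently late stages. The claim follows.

\medskip

Now let $A \in \np$ be infinite. For some bit $\sigma$ the set
$$
S \ :=\ \{n\ |\ \exists u \in \bits^n\ \sigma u \in A\}
$$
is infinite. Written in unary it is in $\np$, so $(S, \sigma) = (S_i, \sigma_i)$ for some
$i$. The claim gives $n \in S$ with $b_n = \sigma$, and hence $u \in \bits^n$ with
$h(u) = \sigma u \in A$.

\qed

A function that alters so little of its input cannot work in polynomial time.

\begin{lemma} \label{prefix}
Let $h$ be a p-time stretching function and $c$ a constant. Suppose that for $n \gg 1$ and
every $u \in \bits^n$, either $h(u) = 0^{n+1}$ or the strings $u$ and $h(u)$ end with the
same $n - \lceil c \log n \rceil$ bits. Then $h$ misses an infinite set in $\pp$.
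\end{lemma}

\prf

Let $A$ consist of the strings outside $Rng(h)$ that contain a $1$. It has at least
$2^n - 1$ elements of length $n+1$. A non-zero string of this length has only $n^{O(1)}$
candidate preimages and we can try them all, so $A \in \pp$.

\qed

The function $g_T$ that \cite[Sec.2]{Kra-inc} attaches to a theory $T$ is p-time, and it
either outputs $0^{n+1}$ or rewrites a prefix of length $\le \log n$. So for no $T$ does
$g_T$ hit all infinite $\np$ sets. It is noted in \cite{Kra-inc} that a positive answer to
Problem 2.4 of that paper would produce such a $T$. The answer is therefore negative.

\section{Down to linear time}

Lemma \ref{prefix} tells us to rewrite a longer prefix. We shall do so by the truth-table
function of \cite{Kra-dual}. Fix a usual encoding of size $s$ circuits by $O(s \log s)$
bits. Let $\kappa(n)$ be a natural number computable from $1^n$ in p-time, with
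$2^{\kappa(n)} \le n+1$ and $\kappa(n) \rightarrow \infty$. The stretching function
$g_\kappa$ is computed as follows:
\begin{enumerate}
\item Split the input $u \in \bits^n$ as $u = v u_0$ with $|v| = 2^{\kappa(n)} - 1$.

\item Test whether $v$ is the code of a circuit $D$ with $\kappa(n)$ inputs, followed by a
$1$ and then by zeros only.
\begin{itemize}
\item If it is, put $f := \tru(D)$.
\item If it is not, let $f$ consist of $2^{\kappa(n)}$ zeros.
\end{itemize}

\item Output $g_\kappa(u) := f u_0$.
\end{enumerate}
There is $k_0$ such that for $k \geq k_0$ all circuits of size $\le 2^{k/2}$ have codes of
length $\le 2^k - 2$. Thus if $\kappa(n) \geq k_0$, $|y| = n+1$ and $f$ is the prefix of
$y$ of length $2^{\kappa(n)}$, then
\begin{equation} \label{outside}
y \notin Rng(g_\kappa)\ \ \Rightarrow\ \ C(f) > 2^{\kappa(n)/2}\ .
\end{equation}
Step 2 takes time $O(2^{r\kappa(n)})$ for an absolute integer constant $r \geq 1$. From now
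on we put
$$
g \ :=\ g_\kappa \ \ \mbox{ for }\ \ \kappa(n) := \lfloor \log(n+1)/r \rfloor\ .
$$
This function is computable in linear time.

\begin{theorem} \label{main}
One or more of the following holds:
\begin{enumerate}
\item no propositional proof system is p-optimal,
\item $\ee \not\subseteq Size(2^{o(n)})$,
\item the linear-time stretching function $g$ hits every infinite $\np$ set.
\end{enumerate}
\end{theorem}

The proof rests on two published results. The first is the PCP theorem of Babai, Fortnow,
Levin and Szegedy \cite{BFLS}, applied to exponential-time computations. It matters that
the checkable proof is obtained from the computation in deterministic p-time; see also
\cite[Sec.3]{BG} for this property.

\begin{fact} \label{pcp}
For every $H \in \ee$ there are an integer $\nu \geq 2$, a probabilistic p-time oracle
algorithm $V$, and functions $\pi_x : \bits^{\nu|x|} \rightarrow \bits$ whose truth tables
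are computable from $x$ in time $2^{O(|x|)}$, such that for all non-empty $x$:
\begin{itemize}
\item if $x \in H$ then $V$ with oracle $\pi_x$ accepts $x$ with probability $1$,
\item if $x \notin H$ then $V$ with any oracle $\bits^{\nu|x|} \rightarrow \bits$ accepts
$x$ with probability at most $1/2$.
\end{itemize}
\end{fact}

The second is the pseudo-random generator of Umans \cite{Uma}, of which we need only the
following consequence. A circuit with fewer than $q$ inputs is applied to a string of
length $q$ by reading its prefix.

\begin{fact} \label{prg}
There are an integer $a \geq 1$ and an algorithm that, given a truth table $f$ and an
integer $q \geq \max(2, \log|f|)$, lists in time polynomial in $|f| + q$ a set
$G(f,q) \subseteq \bits^q$ with this property. If $C(f) \geq q^a$, then every circuit of
size $\le q$ that accepts at most half of its inputs rejects some string in $G(f,q)$.
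\end{fact}

By (\ref{outside}), an $\np$ set missed by $g$ certifies circuit lower bounds. It is
convenient to treat all such certificates together. A {\em lower bound system} is a p-time
relation $R(f,s,w)$ which implies that $f$ is a truth table and $s$ is a natural number
with $s \le |f|$ and $C(f) > s$. Put
$$
\beta_R(m)\ :=\ \max\{s\ |\ R(f,s,w) \mbox{ for some } f, w \mbox{ of length} \le m\}\ ,
$$
with $\max \emptyset := 0$.

The next lemma says that a certified lower bound exceeding the complexity of $\ee$ lets us
verify long computations quickly. It is a quantitative form of a known argument: small
circuits for $\ee$ give Merlin--Arthur protocols \cite{BFNW}, and these can be derandomized
by guessing a hard truth table \cite{IKW}.

\begin{lemma} \label{speed}
Let $H \in \ee$ be a set of non-empty strings. There are $K \in \ee$ and integers
$\mu, \gamma \geq 1$ such that for every lower bound system $R$ some $\np$ set $W$ of
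pairs $(x, 1^m)$, $m \geq 1$, satisfies:
\begin{enumerate}
\item[(a)] if $(x,1^m) \in W$ then $x \in H$,
\item[(b)] if $x \in H$ and $\beta_R(m) \geq C(K_k)^\gamma$ for some
$k \geq \max(\mu|x|, \log m)$, then $(x,1^m) \in W$.
\end{enumerate}
\end{lemma}

\prf

Take $\nu$, $V$ and $\pi_x$ from Fact \ref{pcp}, and put $\mu := \nu + 2$ and
$$
K\ :=\ \{0^j 1 x z\ |\ j \geq 0,\ |x| \geq 1,\ |z| = \nu|x|,\ \pi_x(z) = 1\}\ .
$$
A string has at most one decomposition of this form, and $K \in \ee$. For
$k \geq \mu|x|$ the function $\pi_x$ arises from $K_k$ by fixing some inputs, so it has a
circuit of size $\le C(K_k)$.

For a non-empty $x$ and a circuit $D$ with $\nu|x|$ inputs, let $V_{x,D}$ be the circuit
that takes the random bits of $V$ as its input and simulates $V$ on $x$ with oracle $D$. It
can be built in p-time. As $|D| \geq 2|x|$, its size is at most $|D|^\ell$ for an integer
$\ell \geq 1$ depending only on $V$. Put $\gamma := a\ell$.

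Let $(x,1^m) \in W$ iff $x$ is non-empty and there are $f, s, w, q, D$ such that:
\begin{enumerate}
\item $|f|, |w| \le m$ and $R(f,s,w)$,
\item $q \geq \max(2, \log|f|)$ and $q^a \le s$,
\item $D$ is a circuit with $\nu|x|$ inputs and $|D|^\ell \le q$,
\item $V_{x,D}$ accepts all strings in $G(f,q)$.
\end{enumerate}
These conditions force $|D| \le q \le s \le m$, so $W \in \np$.

Suppose they hold. Then $C(f) > q^a$ and $V_{x,D}$ has size $\le q$. By Fact \ref{prg} the
circuit $V_{x,D}$ accepts more than half of its inputs, and so $x \in H$ by Fact \ref{pcp}.
This proves (a).

For (b) choose $f,s,w$ satisfying condition 1 with $s = \beta_R(m)$, let $D$ be a circuit
for $\pi_x$ of size $\le C(K_k)$, and put $q := C(K_k)^\ell$. Then
$q \geq k \geq \max(2, \log m)$ and $q^a = C(K_k)^\gamma \le s$, so conditions 2 and 3
hold. Condition 4 holds because $V_{x,D}$ accepts all its inputs.

\qed

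We now apply the lemma to a proof search, and let the formula being searched for deny that
the success of this very search can be verified quickly\footnote{Diagonalization against
proofs described by circuits is the idea of \cite{Kra-di}, where such proofs are checked
under the hypothesis $\np = \conp$. Provable circuit lower bounds were used to derandomize
the checking of implicit proofs by Khaniki \cite{Kha}.}. The formula is valid for every
$m$, whether or not any lower bound is certified at that length. This is why we can treat
arbitrarily sparse $\np$ sets.

\begin{theorem} \label{transfer}
There are a language $K \in \ee$ and an integer $\gamma \geq 1$ with the following
property. If a p-optimal proof system exists, then for every lower bound system $R$ there
is an integer $c \geq 1$ such that
$$
C(K_k)^\gamma \ >\ \beta_R(m)
$$
for $m \gg 1$ and all $k \geq c \log m$.
\end{theorem}

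\prf

Let $H$ be the set of triples $\langle e, m, 1^t \rangle$, with $e$ and $m$ in binary, such
that $M_e$ halts on input $(e,m)$ within $2^t$ steps. Triples are encoded with a linear
overhead. We have $H \in \ee$; take $K$, $\mu$ and $\gamma$ from Lemma \ref{speed}.

Let $P$ be p-optimal, let $R$ be a lower bound system and let $W$ be the set that the lemma
assigns to $R$. Since $W \in \np$, we can construct from $e$ and $1^m$ in p-time a formula
$\theta_{e,m}$ that is a tautology iff
\begin{equation} \label{diag}
\forall t \le m\ \ (\langle e, m, 1^t \rangle, 1^m) \notin W\ .
\end{equation}
Let $d$ be an index of the machine that acts on input $(e,m)$ as follows:
\begin{enumerate}
\item Construct $\theta_{e,m}$.
\item Test $\found(\theta_{e,m}, m, j)$ for $j = 1, 2, \dots$, and halt when a test
succeeds.
\end{enumerate}

\noindent
{\bf Claim:} {\em $\theta_{d,m}$ is a tautology for every $m \geq 1$.}

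\smallskip

If it is not, then by (\ref{diag}) and Lemma \ref{speed}(a) some triple
$\langle d, m, 1^t \rangle$ lies in $H$. Hence $M_d$ halts on $(d,m)$. But it halts only
after finding a $P$-proof of $\theta_{d,m}$, which contradicts the soundness of $P$.

\medskip

By the claim, Lemma \ref{search} applies to the p-time sequence $\theta_{d,m}$. So there is
an integer $c_0$ such that $M_d$ halts on $(d,m)$ within $m^{c_0}$ steps, for $m \gg 1$.
Put
$$
t := c_0 \lceil \log m \rceil \ \ \mbox{ and }\ \ x := \langle d, m, 1^t \rangle\ .
$$
For $m \gg 1$ we have $t \le m$, $x \in H$, and $\mu|x| \le c \log m$ for a suitable
constant $c \geq 1$. The claim and (\ref{diag}) give $(x, 1^m) \notin W$. By Lemma
\ref{speed}(b), no $k \geq c\log m$ can satisfy $\beta_R(m) \geq C(K_k)^\gamma$.

\qed

In the rest of the paper $K$ and $\gamma$ are those of Theorem \ref{transfer}.

\begin{lemma} \label{miss}
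Assume that a p-optimal proof system exists. Suppose $g_\kappa$ misses a set $A$ accepted
by a non-deterministic machine that runs in time $T(n) \geq n+1$ on inputs of length $n+1$.
Then there is a constant $c$ such that
$$
C(K_k)^\gamma\ >\ 2^{\kappa(n)/2}
$$
whenever $n$ is sufficiently large, $A$ has an element of length $n+1$, and
$k \geq c \log T(n)$.
\end{lemma}

\prf

Let $R(f,s,w)$ say that $w$ encodes a string $y$ together with an accepting computation on
it and that, for $n := |y| - 1$, we have $\kappa(n) \geq k_0$, $f$ is the prefix of $y$ of
length $2^{\kappa(n)}$, and $s = \lfloor 2^{\kappa(n)/2} \rfloor$. By (\ref{outside}) this
is a lower bound system.

A computation is encoded by $O(T(n)^2)$ bits. So if $n$ is large and $A$ has an element of
length $n+1$, then $\beta_R(T(n)^3) \geq \lfloor 2^{\kappa(n)/2} \rfloor$. Apply Theorem
\ref{transfer} with $m := T(n)^3$ and use that $C(K_k)^\gamma$ is an integer.

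\qed

\noindent
{\bf Proof of Theorem \ref{main}:}

Suppose that 1) and 3) are false, and let $A$ be an infinite $\np$ set missed by $g$. Apply
Lemma \ref{miss} with a polynomial $T$. For $g$ we have
$2^{\kappa(n)/2} = \Omega(n^{1/(2r)})$, so there are $\delta > 0$ and an integer
$c_1 \geq 1$ such that
\begin{equation} \label{hard}
C(K_k) \geq n^\delta \ \ \mbox{ for all }\ k \geq c_1 \log n\ ,
\end{equation}
whenever $n$ is large and $A$ has an element of length $n+1$. There are infinitely many
such $n$. Taking $k := c_1 \lceil \log n \rceil$ we get
$C(K_k) \geq 2^{\delta k/(2c_1)}$ for infinitely many $k$. Hence 2) is true.

\qed

If $A$ has elements of all large lengths, we may use (\ref{hard}) with
$n := 2^{\lfloor k/c_1 \rfloor}$ and get $C(K_k) \geq 2^{\Omega(k)}$ for {\em all} large
$k$. When $\np = \conp$ the complement of $Rng(g)$ is such a set. Thus we recover
\cite[Thm.2.1]{Kra-di} with the lower bound holding at almost all lengths.

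\section{How far the theorem goes} \label{limits}

Under the two hypotheses used in \cite{Kra-inc} we obtain more than the conjecture asks
for.

\begin{corollary} \label{strong}
Assume that a p-optimal proof system exists and that $\ee \subseteq \pp/poly$. Then:
\begin{enumerate}
\item[(a)] for some $\delta > 0$ the function $g$ hits every infinite set in
$NTime(2^{n^\delta})$,
\item[(b)] for some $\rho$ there is a linear-time stretching function that rewrites only
the first $(\log n)^\rho$ bits of its input and hits every infinite $\np$ set.
\end{enumerate}
\end{corollary}

\prf

Let $p \geq 1$ be an integer with $C(K_k) \le k^p$ for $k \gg 1$. If $g_\kappa$ misses an
infinite set accepted in non-deterministic time $T$, then Lemma \ref{miss} gives
$$
2^{\kappa(n)/2}\ \le\ O((\log T(n))^{p\gamma})
$$
for infinitely many $n$. In (a) the left side is $\Omega(n^{1/(2r)})$ and the right side is
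$O(n^{\delta p \gamma})$, so any $\delta < 1/(2rp\gamma)$ will do. In (b) take
$\rho := 2p\gamma + 1$ and $\kappa(n) := \lfloor \rho \log\log n \rfloor$ for $n \gg 1$
(and $0$ for small $n$). The left side is then $\Omega((\log n)^{p\gamma + 1/2})$ and the
right side is $O((\log n)^{p\gamma})$.

\qed

Both parts are optimal up to the values of the exponents. Every p-time stretching function
misses an infinite set in $\ee$, namely the complement of its range, and Lemma \ref{prefix}
excludes $\rho = 1$.

For the truth-table function with a polynomial stretch we get an exact criterion. Call a
set of truth tables {\em exponentially hard} if there is $\epsilon > 0$ such that
$C(f) > |f|^\epsilon$ for all its elements $f$. The truth-table function for circuits of
size $2^{\epsilon k}$ is hard for all proof systems, for every rational
$0 < \epsilon < 1$, iff no infinite $\np$ set is exponentially hard
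(cf. \cite[L.19.4.1]{prf}).

\begin{corollary}
Assume that a p-optimal proof system exists. If there is an infinite exponentially hard
$\np$ set, then there is one contained in $\{K_k\ |\ k \geq 1\}$. In particular, there is
none if $\ee \subseteq Size(2^{o(n)})$.
\end{corollary}

\prf

Let $A$ be such a set, with a rational $\epsilon < 1$. Let $R(f,s,w)$ say that $w$ is a
witness to $f \in A$ and that $s = \lfloor |f|^\epsilon \rfloor$. Theorem \ref{transfer}
gives integers $c_1, j_0 \geq 1$ such that $C(K_{c_1 j}) > 2^{\epsilon j/\gamma}$ whenever
$j \geq j_0$ and $A$ has an element of length $2^j$. The tables $K_{c_1 j}$ for these $j$
form an infinite exponentially hard set. It is in $\np$ because $A \in \np$ and
$K \in \ee$.

\qed

One would most like to delete some of the three statements from Theorem \ref{main}. We
have not been able to do so, and the last lemma shows what it would entail. Here
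$\pp/O(n)$ denotes p-time with advice of linear length.

\begin{lemma}
The statements of Theorem \ref{main} satisfy:
\begin{enumerate}
\item[(a)] if 2) or 3) holds then $\mathrm{ZPP} \neq \mathrm{EXP}$,
\item[(b)] if 1) or 3) holds then $\pp \neq \np$,
\item[(c)] if 1) or 2) holds then $\ee^{\np} \not\subseteq \pp/O(n)$.
\end{enumerate}
\end{lemma}

\prf

Each of the equalities $\mathrm{ZPP} = \mathrm{EXP}$ and $\pp = \np$ puts the complement of
$Rng(g)$ into $\np$ and so refutes 3). The first also gives $\ee \subseteq \pp/poly$ and
refutes 2). The second makes tautologies decidable in p-time and refutes 1). This proves
(a) and (b).

Assume $\ee^{\np} \subseteq \pp/O(n)$. Then 2) is false. Take a non-deterministic machine
running in time $2^{O(n)}$. The $i$-th bit of its lexicographically first accepting
computation on $x$, if there is one, is computable in $\ee^{\np}$ from the pair $(x,i)$,
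where $i$ is written with a fixed number $O(|x|)$ of bits. By trying all advice strings and
checking the computations they describe, we decide in time $2^{O(|x|)}$ whether $x$ is
accepted. Hence $\ee = \mathrm{NE}$, and by \cite{KP} this implies that a p-optimal proof
system exists. So 1) is false too.

\qed

The exponent of the lower bound in statement 2) depends, in our proof, on the $\np$ set
missed and on the p-optimal system. We do not know whether that is necessary.

\begin{problem}
Suppose that a p-optimal proof system exists and that the conjecture is false. Must some
$L \in \ee$ satisfy $C(L_k) \geq 2^{k/2}$ for infinitely many $k$?
\end{problem}

\end{document}
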